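# Short proofs of duality and the ROF limit for Orlicz-regularized denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clason and Unterberger recently proved strong duality, dual attainment and pointwise optimality conditions for denoising with a superlinear, doubling, spatially dependent regularizer. They also proved that their $L\log L$ model $\Gamma$-converges to the Rudin–Osher–Fatemi (ROF) model. We give simpler proofs of both results at full strength. The duality proof uses no theory of Orlicz spaces and no Fenchel–Rockafellar theorem: the dual solution comes from one Hahn–Banach extension in a weighted $L^1$ space. The $\Gamma$-convergence proof uses one explicit recovery sequence, and no extension or density theorem for $BV$.

## 1. The theorems

The paper [CU] calls the duality theory its central result, while its only statement labelled "Theorem" is the $\Gamma$-convergence result. We prove both.

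### 1.1 Duality

Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $f\in L^2(\Omega)$. Unmarked integrals are over $\Omega$, and $\|\cdot\|$ is the $L^2$ norm.

Let $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$. For a.e. $x$, let it be convex, continuous and nondecreasing in $t$, with $\varphi(x,0)=0$. As in [CU], assume:

- **(H1)** $\varphi(\cdot,t)\in L^1(\Omega)$ for every $t\ge0$;
- **(H2)** $\varphi(x,2t)\le C_\Delta\,\varphi(x,t)$ for a.e. $x$ and all $t\geq 0$;
- **(H3)** $\operatorname{ess\,inf}_x\varphi(x,t)/t\to\infty$ as $t\to\infty$.

We usually suppress $x$. Put $\Phi(z)=\varphi(|z|)$ and $\varphi^*(r)=\sup_{t\ge0}\{rt-\varphi(t)\}$. Then
$$\Phi^*(\xi):=\sup_{z\in\mathbb R^N}\{\xi\cdot z-\Phi(z)\}=\varphi^*(|\xi|)\ge0 .$$
For measurable vector fields $h$, put $\rho(h)=\int\Phi(h)$, and define
$$Y=\{h:\rho(h)<\infty\},\qquad X=\{v\in L^2\cap W^{1,1}(\Omega):\nabla v\in Y\}.$$
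Monotonicity and (H2) give
$$\varphi(r+t)\le C_\Delta\big(\varphi(r)+\varphi(t)\big).\tag{1}$$
Hence $Y$ and $X$ are vector spaces. By (H1), $Y$ contains all bounded fields, so $X\supset C_c^\infty(\Omega)$.

Let $L^{\varphi^*}$ be the set of fields $q$ with $\int\Phi^*(\lambda q)<\infty$ for some $\lambda>0$. For such $q$, Young's inequality
$$\lambda|q||h|\le\Phi^*(\lambda q)+\Phi(h)\tag{2}$$
shows that $q\cdot h\in L^1$ for all $h\in Y$. In particular $q\in L^1$. Set
$$K=\Big\{q\in L^{\varphi^*}:\ \operatorname{div}q\in L^2,\ \ \int q\cdot\nabla v=-\int v\operatorname{div}q\ \text{ for all }v\in X\Big\}.$$
The primal and dual functionals are
$$F(v)=\tfrac12\|v-f\|^2+\rho(\nabla v)\qquad(v\in X),$$
$$\mathcal D(q)=-\tfrac12\|\operatorname{div}q\|^2-\int f\operatorname{div}q-\int\Phi^*(q)\qquad(q\in K).$$
The value $\mathcal D(q)=-\infty$ is allowed.

**Theorem 1** ([CU, §2], stated there for Lipschitz domains). *The functional $F$ has a unique minimizer $u\in X$, the functional $\mathcal D$ attains its maximum on $K$, and*
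$$\min_XF=\max_K\mathcal D .$$
*A field $p\in K$ is a maximizer if and only if*
$$\operatorname{div}p=u-f,\qquad p(x)\in\partial_z\Phi(x,\nabla u(x))\quad\text{for a.e. }x.\tag{3}$$
*Where $\nabla u\ne0$, such a field has the form $p=a\,\nabla u/|\nabla u|$ with $a\in\partial_t\varphi(x,|\nabla u|)$.*

### 1.2 The ROF limit

Let $\alpha>0$, and let $\kappa$ be measurable with $0<\kappa_-\le\kappa\le\kappa_+<\infty$. For $\gamma>0$ put
$$\varphi_\gamma(x,t)=\alpha t\Big(1+\gamma\log^+\frac t{\kappa(x)}\Big).$$
This is the maximum of the convex functions $\alpha t$ and $\alpha t+\alpha\gamma t\log(t/\kappa)$. It satisfies (H2) with $C_\Delta=2(1+\gamma\log2)$, and the bounds on $\kappa$ give (H1) and (H3). So Theorem 1 applies.

Let $F_\gamma$ be the corresponding functional, extended by $+\infty$ to $L^1(\Omega)$. The ROF functional is
$$F_0(v)=\tfrac12\|v-f\|^2+\alpha|Dv|(\Omega)$$
on $BV\cap L^2(\Omega)$, and $+\infty$ elsewhere in $L^1(\Omega)$.

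**Theorem 2** ([CU, §3.4], with $L^1$ convergence in (c)). *Let $\Omega$ be a bounded Lipschitz domain.*

*(a) As $\gamma\downarrow0$, $F_\gamma$ $\Gamma$-converges to $F_0$ in $L^1(\Omega)$.*

*(b) If $\gamma_n\downarrow0$ and $\sup_nF_{\gamma_n}(v_n)<\infty$, then $(v_n)$ is precompact in $L^1$, and all its cluster points lie in $BV\cap L^2$.*

*(c) If $F_\gamma(u_\gamma)\le\inf F_\gamma+o(1)$, then $u_\gamma$ converges in $L^2$ to the unique minimizer of $F_0$.*

## 2. Previous proofs and what is new

The only previous proofs of these two statements that I know are those in [CU].

**Duality.** After proving existence, [CU] proceeds in five stages.

1. It makes $Y$ and $X$ Banach spaces, using the Luxemburg norm.
2. It identifies $Y^*$ with $L^{\varphi^*}$, using the associate space theorem, order continuity and the Radon–Nikodym theorem.
3. It computes the conjugate of $\rho$ by a measurable selection, and deduces the subdifferential of $\rho$.
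4. It computes the conjugate of the fidelity term on $X^*$.
5. It applies the Fenchel–Rockafellar theorem.

Stages 2 and 3 are instances of the general theory of Rockafellar [R] and Kozek [K]. Ruf and Schäffner [RS] also use that theory to derive Euler–Lagrange equations. Koch and Kristensen [KK] treat autonomous, essentially smooth integrands without upper growth bounds, by regularization, Ekeland's principle and Young measures.

Our proof of Theorem 1 needs none of the five stages. We linearize first and dualize afterwards. The first variation of $\rho$ at $\nabla u$ is one-homogeneous, and it is bounded on the $L^1$ space with weight
$$w=1+\varphi'_+(x,|\nabla u|).$$
Thus the only dual space we need is $(L^1)^*=L^\infty$, whatever the growth of $\varphi^*$.

**The ROF limit.** The upper bound in [CU] first truncates $v$. It then invokes strict approximation in $BV$ by functions smooth up to the boundary, which rests on the $BV$ extension theorem [AFP, Proposition 3.21 and Remark 3.22]. It clips the approximants and makes two diagonal choices.

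We replace all of this by one linear smoothing operator at scale $\varepsilon=\gamma$, whose properties we prove directly. The smoothed gradient is at most polynomial in $1/\gamma$, so the logarithmic correction costs only a factor $1+O(\gamma\log(1/\gamma))$.

**Credit.** The individual devices are classical. I know the selection of a subgradient by Hahn–Banach and Riesz representation from work of Cellina–Mazzola [CM] and Bonfanti–Cellina [BC] on Dirichlet problems. Inward-shifted mollifiers are standard; see [E, §5.3.3], and [EG] with its references. The existence step and the $\Gamma$-liminf inequality are the usual arguments, as in [CU].

The contribution is the two shorter proofs. They also show, at no extra cost, that Theorem 1 needs no boundary regularity and that the minimizers converge in $L^2$.

**Tools.** Besides basic integration theory, mollification and elementary properties of convex functions on $\mathbb R^N$, we use the following textbook facts (see [B], and [AFP] for the last).

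- *Hahn–Banach.* A linear functional on a subspace, dominated there by a sublinear functional $S$ on the whole space, has a linear extension dominated by $S$.
- *Riesz.* $L^1(\mu)^*=L^\infty(\mu)$ for a finite measure $\mu$.
- *Dunford–Pettis and Mazur* (only for primal existence). A uniformly integrable sequence in $L^1(\Omega)$ has a weakly convergent subsequence. Suitable convex combinations of the tails of that subsequence converge in norm.
- *Rellich* (only for Theorem 2(b)). The embedding $W^{1,1}(\Omega)\subset L^1(\Omega)$ is compact for bounded Lipschitz $\Omega$.

## 3. Proof of Theorem 1

**Step 1: the minimizer.** The parallelogram law and convexity of $\rho$ give
$$\tfrac14\|v-v'\|^2\le F(v)+F(v')-2\inf F.\tag{4}$$
So there is at most one minimizer, and a minimizing sequence $u_n$ converges in $L^2$ to some $u$.

Since $\rho(\nabla u_n)$ is bounded, (H3) makes $(\nabla u_n)$ uniformly integrable. A subsequence converges weakly in $L^1$, and its limit must be $\nabla u$. Passing to convex combinations of tails and to a further subsequence, we get a minimizing sequence whose gradients converge to $\nabla u$ a.e. By Fatou's lemma, $u\in X$ and $F(u)=\inf F$.

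**Step 2: the first variation.** Put $g=\nabla u$, and define
$$s(x,z)=\lim_{t\downarrow0}\frac{\Phi(x,g(x)+tz)-\Phi(x,g(x))}{t},\qquad w(x)=1+\varphi'_+(x,|g(x)|),$$
where $\varphi'_+$ is the right derivative in $t$. Both are measurable in $x$. By convexity, the quotient decreases as $t\downarrow0$, and $s(x,\cdot)$ is sublinear. Moreover,
$$s(z)\le\Phi(g+z)-\Phi(g),\qquad |s(z)|\le w|z|,\qquad w|z|\le|z|+\varphi(|g|+|z|).\tag{5}$$
The first inequality compares the limit with the quotient at $t=1$. The second follows from $\Phi(g+tz)\le\varphi(|g|+t|z|)$ and $-s(z)\le s(-z)$. The third follows from $\varphi'_+(|g|)\,|z|\le\varphi(|g|+|z|)-\varphi(|g|)$.

Let $Z=L^1(\Omega,w\,dx;\mathbb R^N)$. By (1) and the third inequality in (5), $Z$ contains all bounded fields and all gradients $\nabla v$ with $v\in X$. In particular, $w\,dx$ is a finite measure. By the second inequality,
$$S(h)=\int s(x,h(x))\,dx$$
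is a sublinear functional on $Z$ with $|S(h)|\le\|h\|_Z$.

For $v\in X$, divide $F(u+tv)-F(u)\ge0$ by $t$ and let $t\downarrow0$. The quotient of $\Phi$ is integrable at $t=1$, so monotone convergence gives
$$\int(f-u)\,v\le S(\nabla v)\qquad\text{for all }v\in X.\tag{6}$$

**Step 3: the dual field.** Applying (6) to $\pm v$ shows that its left side vanishes when $\nabla v=0$. Hence $\nabla v\mapsto\int(f-u)v$ is a well-defined linear functional on the subspace $\nabla X\subset Z$, and it is dominated by $S$.

Extend it by Hahn–Banach to a linear functional $\ell\le S$ on $Z$. Then $|\ell(h)|\le\|h\|_Z$. By the Riesz theorem, $\ell(h)=\int p\cdot h\,dx$ for a field $p$ with $p/w\in L^\infty$. Thus
$$\int p\cdot\nabla v=\int(f-u)\,v\qquad\text{for all }v\in X.\tag{7}$$

Test $\ell\le S$ with $h=\mathbf 1_Az$, where $A\subset\Omega$ is measurable and $z\in\mathbb Q^N$. Together with (5), this shows that outside one null set
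$$p\cdot z\le s(z)\le\Phi(g+z)-\Phi(g)\qquad\text{for all }z\in\mathbb Q^N.$$
By continuity in $z$, we get $p\in\partial\Phi(g)$ a.e. Equivalently,
$$\Phi^*(p)=p\cdot g-\Phi(g).$$
The right side is integrable, so $p\in L^{\varphi^*}$. Taking $v\in C_c^\infty(\Omega)$ in (7) gives $\operatorname{div}p=u-f$. Then (7) says that $p\in K$. So $p$ is an element of $K$ satisfying (3).

**Step 4: the gap.** For any $q\in K$, expand the square and use $\int q\cdot\nabla u=-\int u\operatorname{div}q$. This gives
$$F(u)-\mathcal D(q)=\tfrac12\|u-f-\operatorname{div}q\|^2+\int\big[\Phi(\nabla u)+\Phi^*(q)-q\cdot\nabla u\big].$$
The bracket is nonnegative, and it vanishes exactly where $q\in\partial\Phi(\nabla u)$. Hence $\mathcal D(q)\le F(u)$, with equality if and only if $q$ satisfies (3). Step 3 provides such a field. This proves strong duality, dual attainment and the characterization of all maximizers.

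Finally, (3) forces equality throughout
$$p\cdot g\le|p||g|\le\varphi(|g|)+\varphi^*(|p|).$$
Where $g\ne0$, this means that $p=|p|\,g/|g|$ and $|p|\in\partial_t\varphi(|g|)$. ∎

## 4. Proof of Theorem 2

**Lower bound and compactness.** The functional $F_0$ is lower semicontinuous on $L^1$. For the fidelity term this is Fatou's lemma, and the total variation is by definition a supremum of $L^1$-continuous functionals. Since $F_\gamma\ge F_0$, the $\Gamma$-liminf inequality follows.

A sequence as in (b) is bounded in $W^{1,1}$, hence precompact in $L^1$. By lower semicontinuity, $F_0$ is finite at its cluster points. This proves (b).

**The recovery sequence.** Every point of $\overline\Omega$ has an open neighbourhood $U$ and an open ball $B\subset\mathbb R^N$ such that
$$(U\cap\Omega)+\varepsilon B\subset\Omega\qquad\text{for all small }\varepsilon>0.\tag{8}$$
At an interior point any ball will do. Near a boundary point, in suitable coordinates, $\Omega=\{x_N>\psi(x')\}$ with $\psi$ Lipschitz of constant $L$. There we take any ball in the cone $\{z_N>L|z'|\}$.

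Choose finitely many such pairs $(U_j,B_j)$ with the $U_j$ covering $\overline\Omega$. Choose nonnegative $\zeta_j\in C_c^\infty(U_j)$ with $\sum_j\zeta_j=1$ on $\Omega$, and nonnegative $k_j\in C_c^\infty(B_j)$ of integral $1$. Put $k_{j,\varepsilon}(z)=\varepsilon^{-N}k_j(z/\varepsilon)$.

If $F_0(v)=\infty$, the constant sequence is a recovery sequence. For $v\in BV\cap L^2(\Omega)$, define the smooth functions
$$v_{j,\varepsilon}(x)=\int_\Omega k_{j,\varepsilon}(y-x)\,v(y)\,dy,\qquad T_\varepsilon v=\sum_j\zeta_j\,v_{j,\varepsilon}.$$
We claim that $T_\gamma v$ is a recovery sequence. Below, $C$ depends only on the $\zeta_j$ and $k_j$.

Each $v_{j,\varepsilon}$ is a mollification of the zero extension of $v$. So $v_{j,\varepsilon}\to v$ and $T_\varepsilon v\to v$ in $L^2(\Omega)$. Next,
$$\nabla T_\varepsilon v=\sum_jv_{j,\varepsilon}\nabla\zeta_j+\sum_j\zeta_j\nabla v_{j,\varepsilon}.$$
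The first sum tends to $v\sum_j\nabla\zeta_j=0$ in $L^1(\Omega)$.

For the second sum, let $x\in U_j\cap\Omega$. By (8), $k_{j,\varepsilon}(\cdot-x)\in C_c^\infty(\Omega)$, so the definition of $Dv$ gives
$$\nabla v_{j,\varepsilon}(x)=\int_\Omega k_{j,\varepsilon}(y-x)\,dDv(y).$$
By Fubini's theorem and the Lipschitz continuity of the $\zeta_j$,
$$\sum_j\int\zeta_j|\nabla v_{j,\varepsilon}|\le\int_\Omega\sum_j\int_{\mathbb R^N}k_j(z)\,\zeta_j(y-\varepsilon z)\,dz\;d|Dv|(y)\le(1+C\varepsilon)\,|Dv|(\Omega).$$
Therefore
$$\limsup_{\varepsilon\downarrow0}F_0(T_\varepsilon v)\le F_0(v).\tag{9}$$

Differentiating the kernels gives $|\nabla T_\varepsilon v|\le C\varepsilon^{-N-1}\|v\|_{L^1}$ for $\varepsilon\le1$. Taking $\varepsilon=\gamma$, we obtain
$$F_\gamma(T_\gamma v)\le\Big(1+\gamma\log^+\frac{C\|v\|_{L^1}}{\kappa_-\,\gamma^{N+1}}\Big)F_0(T_\gamma v).$$
The factor in parentheses tends to $1$. With (9), this proves the claim and hence (a).

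**Minimizers.** Let $u_\gamma$ be as in (c). For every $v\in BV\cap L^2$,
$$\limsup_{\gamma\downarrow0} F_0(u_\gamma)\le\limsup_{\gamma\downarrow0} F_\gamma(u_\gamma)\le\limsup_{\gamma\downarrow0} F_\gamma(T_\gamma v)\le F_0(v).$$
So $F_0(u_\gamma)\to\inf F_0$. Inequality (4) also holds for $F_0$, so $u_\gamma$ converges in $L^2$. The limit minimizes $F_0$ by lower semicontinuity, and it is the only minimizer by (4). ∎

## Appendix. Agreement with the abstract Fenchel dual

The proofs above are complete and do not use this appendix. In [CU], $\mathcal D$ is derived from the abstract dual functional
$$J(\ell)=\inf_{v\in X}\Big\{\tfrac12\|v-f\|^2+\ell(\nabla v)\Big\}-\rho^*(\ell),\qquad\rho^*(\ell)=\sup_{h\in Y}\{\ell(h)-\rho(h)\}.$$
Here $\ell$ ranges over the linear functionals on $Y$ that are continuous for the Luxemburg norm, that is, bounded on $\{\rho\le1\}$. By (2), $\ell_q(h)=\int q\cdot h$ is such a functional whenever $q\in L^{\varphi^*}$.

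For completeness we check that the two dual problems coincide. The argument is a compressed form of the classical one [R, CU].

**Proposition.** *We have $J(\ell_q)=\mathcal D(q)$ for $q\in K$, and $J(\ell)=-\infty$ for every other linear functional $\ell$ on $Y$.*

*Proof.* Suppose $q\cdot h\in L^1$ for all $h\in Y$. Then
$$\rho^*(\ell_q)=\int\Phi^*(q).\tag{10}$$
Indeed, "$\le$" is Young's inequality. For "$\ge$", enumerate $\mathbb Q^N$ as $z_1=0,z_2,\dots$. The nonnegative functions $\max_{i\le n}\{q\cdot z_i-\Phi(z_i)\}$ increase to $\Phi^*(q)$. Each equals $q\cdot h_n-\Phi(h_n)$ for a simple field $h_n$, so monotone convergence applies.

Let $q\in K$. Since $X$ is dense in $L^2$, the infimum in $J(\ell_q)$ equals $-\frac12\|\operatorname{div}q\|^2-\int f\operatorname{div}q$. With (10), this gives $J(\ell_q)=\mathcal D(q)$.

Conversely, let $J(\ell)>-\infty$. Then $\rho^*(\ell)$ and the infimum are both finite, and
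$$|\ell(h)|\le\frac{\rho^*(\ell)+\rho(\lambda h)}{\lambda}\qquad(h\in Y,\ \lambda>0).$$
Suppose $h_n\to h\in Y$ a.e. with $|h_n|\le|h|$. Apply this bound to $h_n-h$, use dominated convergence, and then let $\lambda\to\infty$. This gives $\ell(h_n)\to\ell(h)$.

Consequently each $A\mapsto\ell(\mathbf 1_Ae_i)$ is a finite signed measure vanishing on null sets. The Radon–Nikodym theorem gives $q\in L^1$ with $\ell=\ell_q$ on simple fields.

Every $h\in Y$ is a finite sum of fields $\eta e_i\in Y$ for which $\eta$ and $q_i\eta$ each have one sign. Approximating $\eta$ monotonically by simple functions shows that $q\cdot h\in L^1$ and $\ell(h)=\ell_q(h)$. By (10), $q\in L^{\varphi^*}$.

Finally, finiteness of the infimum makes $v\mapsto\ell(\nabla v)$ bounded on $\{v\in X:\|v\|\le1\}$. So $\int q\cdot\nabla v=-\int bv$ for some $b\in L^2$ and all $v\in X$. Hence $b=\operatorname{div}q$ and $q\in K$. ∎
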